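\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cm}{{\rm CM}}
\newcommand{\id}{{\rm id}}
\DeclareMathOperator{\rank}{rank}

\title[Symmetry-forced rigidity via angular velocities]{Generic symmetry-forced rigidity in the plane: a proof via angular velocities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Bernstein's characterization of the gain graphs that are generically minimally infinitesimally rigid with respect to an arbitrary group of translations and rotations of the plane. The proof rests on one observation: in a generic framework, multiplying an equilibrium stress by the angular velocities of the bars in an infinitesimal motion gives another equilibrium stress. All bars of a circuit therefore turn at the same rate, and the theorem follows by counting dimensions. The same argument proves Laman's theorem and Bernstein's description of the algebraic matroid of a Hadamard product of two affine spaces.
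\end{abstract}

\maketitle

\section{Introduction}

A \emph{framework} in the plane consists of a graph $G$ and a point $p_v\in\R^2$ for each vertex $v$. The edges are regarded as bars of fixed length. An \emph{infinitesimal motion} gives each vertex a velocity so that no bar changes length to first order, and the framework is \emph{infinitesimally rigid} if every such motion comes from the isometries of the plane. For generic $p$ this property depends only on $G$. The graphs that have it were determined by Pollaczek-Geiringer~\cite{PG} and later by Laman~\cite{Laman}. In the following form of their result, $V(F)$ is the set of vertices met by $F$, and a set of edges is \emph{independent} if the linear conditions it imposes on the velocities are independent at generic $p$.

\begin{thm}[\cite{PG,Laman}]\label{thm:laman}
A set $I$ of edges is independent if and only if $|F|\le 2|V(F)|-3$ for all nonempty $F\subseteq I$.
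\end{thm}

Now let $\cS$ be a group of isometries, and suppose that both the framework and its motions must be $\cS$-symmetric. Such a framework is recorded by a \emph{gain graph}, which has one vertex for each orbit of joints and one arc, labeled by an element of $\cS$, for each orbit of bars. Analogues of Theorem~\ref{thm:laman} were found by Ross~\cite{Ross} for a fixed lattice of translations, and by Malestein and Theran~\cite{MT1} and Jord\'an, Kaszanitzky, and Tanigawa~\cite{JKT} for finite rotation groups. Malestein and Theran~\cite{MT2} also treated orientation-preserving wallpaper groups with a flexible lattice. Bernstein~\cite[Theorem~5.10]{B} gave a single characterization for every subgroup of $\R^2\rtimes SO(2)$, discrete or not. It is restated below as Theorem~\ref{thm:main}, and our purpose is to give it an elementary proof.

Bernstein writes the symmetric Cayley-Menger variety as a Hadamard product of two affine spaces. He finds the algebraic matroid of a product of linear spaces using tropical geometry and matroid union, passes to affine spaces using elementary lifts, and then identifies the relevant lift of a frame matroid. The closest later work is that of Antolini, Dewar, and Tanigawa~\cite{ADT}. They replace the first of these steps by an application of Lov\'asz's theorem on geometric Dilworth truncation~\cite{Lovasz}, following the proof of Theorem~\ref{thm:laman} by Lov\'asz and Yemini~\cite{LY}; see also~\cite{Tanigawa} for that method on gain graphs. Our proof needs none of these tools. It also uses no inductive construction, no decomposition into forests, and no special position of the joints.

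Here is the idea. In an infinitesimal motion each bar $e$ turns with some angular velocity $t_e$. If the bars form a circuit, then up to scaling there is exactly one linear dependence $(\omega_e)$ among their conditions, and no $\omega_e$ is zero. A one-line computation, together with the fact that the rank cannot increase when a generic framework is perturbed, shows that $(\omega_et_e)$ is also a dependence. So all the $t_e$ agree. The motions with a single angular velocity are easy to count, and the count shows that every circuit violates Bernstein's inequalities.

The ingredients have precedents. The perturbation step is the standard fact, going back to Flanders~\cite{Flanders}, that if $A$ has maximum rank among the matrices $A+sB$, then $B$ maps the kernel of $A$ into the image of $A$. For frameworks, it is an infinitesimal form of Connelly's result~\cite{Connelly} that a framework with the same bar lengths as a generic one satisfies all of its equilibrium stresses. Turning velocities through a right angle is the classical device of parallel redrawing~\cite{Whiteley}. Collapsed placements like those in Lemma~\ref{lemma:count} are central to~\cite{MT1,MT2}, and the reading of Bernstein's counts in terms of fixed points appears in work of Walsh~\cite[Section~5.1]{Walsh}. Complex coordinates are used as in~\cite{B}. What we have not seen elsewhere is the use of the dependence $(\omega_et_e)$ to determine the motions of a circuit.

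Section~\ref{section:prelim} fixes definitions. Section~\ref{section:circuits} proves the statement about circuits, and Section~\ref{section:main} deduces the main theorem. Section~\ref{section:hadamard}, which is not needed for the main theorem, applies the same argument to Hadamard products.

\section{Gain graphs and infinitesimal rigidity}\label{section:prelim}

We identify $\R^2$ with $\C$, with inner product $\langle z,z'\rangle={\rm Re}(\bar z z')$. Multiplication by $i$ preserves this inner product, and the vectors orthogonal to $z\ne0$ are the real multiples of $iz$. Until Section~\ref{section:hadamard}, ranks and dimensions are taken over $\R$.

An element of $\R^2\rtimes SO(2)$ is a map $z\mapsto\zeta z+b$ with $|\zeta|=1$, and $\zeta$ is its \emph{linear part}. The map is a \emph{translation} if $\zeta=1$. Otherwise it is a \emph{rotation}, and it has a unique fixed point, its \emph{center}. Maps with a common fixed point commute, and a map that commutes with a rotation fixes its center. Throughout, $\cS$ is a subgroup of $\R^2\rtimes SO(2)$ and $n\ge2$.

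\subsection{Gain graphs}
An \emph{arc} from $v$ to $w$ with \emph{gain} $g\in\cS$ is written $(v,w,g)$, and its \emph{reverse} is $(w,v,g^{-1})$. The complete gain graph $K_n(\cS)$ on $\{1,\dots,n\}$ has arc set
\[
 K:=\{(v,w,g): v<w,\ g\in\cS\}\ \cup\ \{(v,v,g): g\in\cS,\ g\neq\id\}.
\]
As in~\cite{B}, we regard an $\cS$-gain graph on $\{1,\dots,n\}$ as a subset of $K$, reversing arcs where necessary. We identify a set $F$ of arcs with the graph it forms on $V(F)$. The \emph{gain of a walk} is the product, in order, of the gains of its arcs, where an arc crossed backwards contributes its inverse. A cycle is \emph{balanced} if its gain is $\id$.

Let $F$ be connected and choose a root vertex. The gains of the closed walks at the root form the \emph{gain group} $\Gamma$ of $F$; changing the root conjugates $\Gamma$. Choose also a spanning tree, and let $h_v$ be the gain of the tree path from the root to $v$. Then $\Gamma$ is generated by the elements
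\begin{equation}\label{eq:generators}
 g_e:=h_v\,g\,h_w^{-1},\qquad e=(v,w,g)\in F.
\end{equation}
If $e$ is in the tree then $g_e=\id$. Otherwise $g_e$ is conjugate to the gain of the cycle that $e$ closes in the tree.

A graph is \emph{bicyclic} if it is connected, has minimum degree at least two, and has one more arc than it has vertices. These are the theta graphs and the tight and loose handcuffs. A bicyclic gain graph is \emph{Dutch} if its gain group is abelian.

\begin{defn}[\cite{B}]\label{defn:alpha}
For nonempty $F\subseteq K$, let $\alpha(F)$ be given by the first line that applies:
\[
 \alpha(F):=\begin{cases}
 3 & \text{all cycles of $F$ are balanced,}\\
 2 & \text{all cycles of $F$ have translations as gains,}\\
 1 & \text{all bicyclic subgraphs of $F$ are Dutch,}\\
 0 & \text{in every other case.}
 \end{cases}
\]
\end{defn}

Each of the first three conditions passes to subsets, so $\alpha(F')\ge\alpha(F)$ when $F'\subseteq F$.

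\begin{rmk}
In~\cite[Definition~5.8 and Lemma~5.9]{B}, being Dutch is phrased as the requirement that pairs of closed walks covering the bicyclic graph have commuting gains. This is the same condition, since the two walks can be chosen to go around two different cycles, and their gains then generate the gain group. A degenerate pair, such as one walk taken twice, commutes automatically and must not be taken as evidence that the graph is Dutch.
\end{rmk}

\subsection{The rigidity matroid}
Let $e=(v,w,g)$, and let $\zeta$ be the linear part of $g$. For positions $p$ and velocities $u$ in $\C^n$, put
\[
 d_e(p):=p_v-g(p_w)\qquad\text{and}\qquad \ell_e(u):=u_v-\zeta u_w .
\]
Thus $d_e(p)$ is the vector along the bar $e$. The map $\ell_e$ is $\C$-linear, and
\[
 d_e(p+u)=d_e(p)+\ell_e(u).
\]
The \emph{symmetric Cayley-Menger variety} $\cm_n^\cS$ is the Zariski closure of the image of the map $p\mapsto(|d_e(p)|^2)_{e\in K}$. A gain graph is \emph{generically minimally infinitesimally rigid} if its arcs form a basis of the algebraic matroid $\cM(\cm_n^\cS)$.

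For finite nonempty $F\subseteq K$, the differential of $(\frac12|d_e|^2)_{e\in F}$ at $p$ is the real linear map
\[
 R_F(p):\C^{V(F)}\to\R^F,\qquad u\mapsto\big(\langle d_e(p),\ell_e(u)\rangle\big)_{e\in F}.
\]
The dimension of the image of a polynomial map is the maximum rank of its differential. So the rank function of $\cM(\cm_n^\cS)$ is
\[
 r(F)=\max_p\ \rank R_F(p),
\]
and $r(K)\le2n$ is the maximum of $r(F)$ over finite $F$. This is all that we use about $\cm_n^\cS$.

We call $p$ \emph{generic for $F$} if $d_e(p)\ne0$ for all $e\in F$ and $\rank R_{F'}(p)=r(F')$ for all $F'\subseteq F$. No $d_e$ vanishes identically, so the generic points are those outside a proper real algebraic set. A \emph{circuit} is a minimal dependent set. Circuits are connected, because $R_F(p)$ is block diagonal with one block for each component of $F$.

\subsection{Angular velocities}
Let $p$ be generic for $F$. An \emph{infinitesimal motion} of $F$ at $p$ is an element $u$ of $\ker R_F(p)$. This means that each $\ell_e(u)$ is orthogonal to $d_e(p)$, or equivalently that
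\begin{equation}\label{eq:angular}
 \ell_e(u)=i\,t_e\,d_e(p)\qquad\text{for all } e\in F
\end{equation}
for some real numbers $t_e$. These numbers are unique, and we call them the \emph{angular velocities} of $u$. The motion is \emph{uniform} if they are all equal. The uniform motions form a linear subspace $U_F(p)$ of $\ker R_F(p)$.

\section{The infinitesimal motions of a circuit}\label{section:circuits}

The following theorem is the heart of the paper.

\begin{thm}\label{thm:circuit}
If $C$ is a circuit and $p$ is generic for $C$, then every infinitesimal motion of $C$ at $p$ is uniform.
\end{thm}

To show how it will be used, we first apply it to the trivial group.

\begin{proof}[Proof of Theorem~\ref{thm:laman}]
The velocities $u_v=itp_v+c$ with $t\in\R$ and $c\in\C$ form a three-dimensional space of infinitesimal motions of any nonempty $F$. Hence an independent $F$ has $|F|\le2|V(F)|-3$. If $F$ is connected, then these are all of its uniform motions. By Theorem~\ref{thm:circuit}, a circuit $C$ therefore has $|C|-1=r(C)=2|V(C)|-3$. So every dependent set contains a set that violates the inequality.
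\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circuit}]
Write $R:=R_C(p)$ and $k:=|C|-1$. Since $C$ is a circuit and $p$ is generic, the rows of $R$ satisfy a linear dependence $\omega\in\R^C$ that is unique up to scaling and has no zero entry. The image of $R$ is $\omega^\perp$. Choose $x_1,\dots,x_k$ so that $Rx_1,\dots,Rx_k$ is a basis of $\omega^\perp$.

Let $u\in\ker R$, and let $T$ be the diagonal matrix of its angular velocities $t_e$. Fix any $y\in\C^{V(C)}$, and put $R_s:=R_C(p+siy)$ for $s\in\R$. By~\eqref{eq:angular},
\[
 (R_su)_e=\big\langle d_e(p)+si\,\ell_e(y),\ i\,t_e\,d_e(p)\big\rangle=s\,t_e\,\big\langle \ell_e(y),d_e(p)\big\rangle .
\]
That is,
\begin{equation}\label{eq:key}
 R_su=s\,TRy .
\end{equation}
So $TRy$ lies in the image of $R_s$ whenever $s\neq0$. Since $C$ is dependent, no $R_s$ is surjective. Therefore
\[
 \det\big(R_sx_1,\dots,R_sx_k,\ TRy\big)=0
\]
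for all $s\ne0$, and by continuity also for $s=0$. This says that $TRy\in\omega^\perp$.

As $y$ was arbitrary, $T\omega$ is a linear dependence among the rows of $R$. Hence $T\omega=t\omega$ for some $t\in\R$. Since $\omega$ has no zero entry, $t_e=t$ for all $e\in C$.
\end{proof}

\section{Groups of translations and rotations}\label{section:main}

\begin{thm}[Main theorem, {\cite[Theorem~5.10]{B}}]\label{thm:main}
Let $\cS$ be any subgroup of $\R^2\rtimes SO(2)$, and let $A$ be the arc set of an $\cS$-gain graph on $n\ge2$ vertices. The gain graph is generically minimally infinitesimally rigid if and only if $|A|=2n-\alpha(K)$ and
\begin{equation}\label{eq:sparse}
 |F|\le2|V(F)|-\alpha(F)\qquad\text{for all nonempty } F\subseteq A.
\end{equation}
\end{thm}

A gain graph with an identity loop, a repeated arc, or infinitely many arcs is not minimally rigid and fails these counts. So nothing is lost by taking $A$ to be a finite subset of $K$.

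Two lemmas remain to be proved. The first explains what $\alpha$ counts, and the second finds the size of a basis.

\begin{lemma}\label{lemma:count}
If $F\subseteq K$ is finite, nonempty, and connected, and $p$ is generic for $F$, then $\dim U_F(p)=\alpha(F)$.
\end{lemma}

\begin{proof}
Choose a root and a spanning tree, and let $\Gamma$, $h_v$, and $g_e$ be as in~\eqref{eq:generators}. We show that both $\dim U_F(p)$ and $\alpha(F)$ are given by the following table.
\[
\begin{array}{l|c}
 \Gamma\text{ is trivial} & 2+1\\
 \Gamma\text{ is a nontrivial group of translations} & 2+0\\
 \Gamma\text{ contains a rotation and has a fixed point} & 0+1\\
 \Gamma\text{ contains a rotation and has no fixed point} & 0+0
\end{array}
\]

We begin with $U_F(p)$. Consider the system $d_e(q)=0$ for $e\in F$. If $z$ is the value of $q$ at the root, then the tree arcs say that $q_v=h_v^{-1}(z)$ for all $v$, and each remaining arc $e$ then says that $g_e(z)=z$. So the system is solvable exactly when $\Gamma$ has a fixed point. In the same way, the solutions of the system $\ell_e(u)=0$ correspond linearly to the vectors fixed by the linear parts of $\Gamma$. They form a space of dimension $2$ if $\Gamma$ consists of translations, and of dimension $0$ otherwise.

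The common angular velocity is a linear functional on $U_F(p)$. Its kernel is the solution space of $\ell_e(u)=0$, which gives the first summand in the table. The functional is nonzero exactly when some $u$ satisfies $\ell_e(u)=i\,d_e(p)$ for all $e$, and these equations can be rewritten as $d_e(p+iu)=0$. So it is nonzero exactly when $\Gamma$ has a fixed point, which gives the second summand.

We turn to $\alpha(F)$. The gain of each cycle is conjugate to an element of $\Gamma$, and each nontrivial generator $g_e$ is conjugate to the gain of a cycle. Conjugation preserves the identity and the set of translations. This settles the first two rows, and shows that in the last two rows $\alpha(F)\le1$ and some $g_e$ is a rotation. If $\Gamma$ has a fixed point, then it is abelian. The gain group of every bicyclic subgraph is conjugate to a subgroup of $\Gamma$, so $\alpha(F)=1$. If $\Gamma$ has no fixed point, then some $g_f$ moves the center of $g_e$, and hence does not commute with $g_e$. Add $e$ and $f$ to the tree and repeatedly delete vertices of degree one. What remains is a bicyclic subgraph whose gain group is conjugate to the group generated by $g_e$ and $g_f$. It is not Dutch, so $\alpha(F)=0$.
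\end{proof}

\begin{lemma}\label{lemma:complete}
The rank of $\cM(\cm_n^\cS)$ is $2n-\alpha(K)$.
\end{lemma}

\begin{proof}
Let $F$ consist of all arcs of $K$ with gains in a finite set $\Sigma\subseteq\cS$, where $\id\in\Sigma=\Sigma^{-1}$. Both $r(K)$ and $\alpha(K)$ are attained on finite sets of arcs, so we may choose $\Sigma$ such that $r(F)=r(K)$ and $\alpha(F)=\alpha(K)$. The set $F$ is connected and meets all $n$ vertices. By Lemma~\ref{lemma:count}, it suffices to find a generic $p$ at which every infinitesimal motion $u$ of $F$ is uniform.

Reversing an arc $e$ multiplies $d_e$ and $\ell_e$ by the same nonzero complex number. This does not change $t_e$, so we may use arcs in either direction. Given an arc $f=(w,x,g)$ of $F$ and a vertex $v\notin\{w,x\}$, put $a:=(v,w,\id)$ and $e:=(v,x,g)$. Then
\[
 d_e=d_a+d_f\qquad\text{and}\qquad\ell_e=\ell_a+\ell_f .
\]
Since $d_f$ is nonzero and does not involve $p_v$, the vectors $d_a(p)=p_v-p_w$ and $d_f(p)$ are linearly independent over $\R$ for $p$ outside a proper algebraic set. Choose a generic $p$ at which this holds for all of the finitely many pairs $(f,v)$. By~\eqref{eq:angular},
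\[
 t_e\big(d_a(p)+d_f(p)\big)=t_a\,d_a(p)+t_f\,d_f(p),
\]
and so $t_e=t_a=t_f$.

The case $g=\id$ shows that all arcs with identity gain have the same angular velocity. The case $x=w$ shows that, for $g\ne\id$ and $v\ne w$, the loop $(w,w,g)$ and the arc $(v,w,g)$ have the angular velocity of $(v,w,\id)$. As $n\ge2$, this accounts for every arc of $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lemma:complete}, it suffices to show that $A$ is independent if and only if~\eqref{eq:sparse} holds. Let $p$ be generic for $A$.

Suppose that $A$ is independent, and let $F\subseteq A$ be nonempty. For each connected component $F'$ of $F$, the map $R_{F'}(p)$ has rank $|F'|$ and its kernel contains $U_{F'}(p)$. Lemma~\ref{lemma:count} gives
\[
 |F'|\le2|V(F')|-\alpha(F')\le2|V(F')|-\alpha(F).
\]
Summing over the components and using $\alpha(F)\ge0$ yields~\eqref{eq:sparse}.

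Suppose that $A$ is dependent. Then it contains a circuit $C$, which is connected. Theorem~\ref{thm:circuit} gives $\ker R_C(p)=U_C(p)$, and this space has dimension $\alpha(C)$ by Lemma~\ref{lemma:count}. Hence
\[
 |C|-1=\rank R_C(p)=2|V(C)|-\alpha(C),
\]
so~\eqref{eq:sparse} fails for $F=C$.
\end{proof}

\section{Hadamard products of affine spaces}\label{section:hadamard}

Our argument also recovers the two general theorems on which Bernstein's proof is based. In this section we work over $\C$. For each $e$ in a set $E$, let $a_e:\C^m\to\C$ and $b_e:\C^{m'}\to\C$ be affine functions, neither identically zero, with linear parts $\lambda_e$ and $\mu_e$. The \emph{Hadamard product} $X\star Y$ of the affine spaces $X$ and $Y$ parameterized by $(a_e)$ and $(b_e)$ is the Zariski closure of the image of $(x,y)\mapsto(a_e(x)b_e(y))_{e\in E}$.

For finite nonempty $F\subseteq E$, let $r_X(F)$ and $r_Y(F)$ be the ranks of $(\lambda_e)_{e\in F}$ and $(\mu_e)_{e\in F}$. Put $\varepsilon(F):=1$ if each of the families $(a_e)_{e\in F}$ and $(b_e)_{e\in F}$ has a common zero, and put $\varepsilon(F):=0$ otherwise. When the functions are linear, $\varepsilon$ is identically $1$.

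\begin{thm}[{\cite[Theorems~3.1 and~5.7]{B}}]\label{thm:hadamard}
A finite set $I\subseteq E$ is independent in $\cM(X\star Y)$ if and only if $|F|\le r_X(F)+r_Y(F)-\varepsilon(F)$ for all nonempty $F\subseteq I$.
\end{thm}

\begin{proof}
Fix $F$. The differential of the parameterization, restricted to the coordinates in $F$, is
\[
 J(x,y):(u,u')\mapsto\big(b_e(y)\lambda_e(u)+a_e(x)\mu_e(u')\big)_{e\in F}.
\]
Let $(x,y)$ be generic, so that in particular no $a_e(x)$ or $b_e(y)$ is zero. Then $(u,u')$ is in the kernel exactly when $\lambda_e(u)=t_ea_e(x)$ and $\mu_e(u')=-t_eb_e(y)$ for some $t_e\in\C$. Call it uniform if the $t_e$ are all equal. The uniform vectors with common value $0$ form a subspace of codimension $r_X(F)+r_Y(F)$. The common value is $1$ exactly when $x-u$ is a zero of every $a_e$ and $y+u'$ is a zero of every $b_e$, for $e\in F$. So the uniform vectors form a subspace of codimension $r_X(F)+r_Y(F)-\varepsilon(F)$. This bounds the rank of $F$, and proves that the inequalities are necessary.

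Now let $F$ be a circuit, let $(u,u')$ be in the kernel, and let $T$ be the diagonal matrix of the $t_e$. For all $(x',y')$ and $s$, we have
\[
 J(x-sx',\,y+sy')(u,u')=s\,T\,J(x,y)(x',y').
\]
With this identity in place of~\eqref{eq:key}, the determinant argument in the proof of Theorem~\ref{thm:circuit} shows that $(u,u')$ is uniform. Hence $|F|-1=r_X(F)+r_Y(F)-\varepsilon(F)$, and $F$ violates the inequality.
\end{proof}

\section{Conclusion}

Theorem~\ref{thm:main} comes down to two facts: the motions of a generic circuit are uniform, and $\alpha$ is the dimension of the space of uniform motions of a connected gain graph. The proof also shows why orientation matters. The identity~\eqref{eq:key} depends on $\ell_e(iy)=i\,\ell_e(y)$, which holds precisely when the gain of $e$ preserves orientation.

We close with two questions.
\begin{itemize}
 \item The perturbation step is valid for every group of isometries. Is there a substitute for~\eqref{eq:key} that gives useful information about circuits when $\cS$ contains reflections or glide reflections?
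 \item In three dimensions a circuit need not be rigid, so Theorem~\ref{thm:circuit} has no literal analogue. What does the perturbation step say about the motions of such a circuit? A proof of Graver's maximality conjecture has recently been announced~\cite{Graver}; we have not compared its methods with the argument given here.
\end{itemize}

\end{document}
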